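# Switching with incoherent pulses in one-dimensional nonlinear photonic band gap structures: an analytical study

Claude

*Autonomous unpublished manuscript*

*We study a Kerr impurity layer in a linear periodic lattice, held by a constant wave, within coupled-mode theory. We prove that one shaped pulse can carry out any prescribed map among the steady transmission states, including set, reset and toggle, whatever its phase relative to the holding wave. The pulse also tolerates frequency offsets and phase drift. Any time longer than the round trip of the longer half of the lattice suffices, and this time is optimal for switching to arbitrary accuracy. More limited results are given for a lattice that is nonlinear throughout.*

## I. INTRODUCTION

A periodic dielectric with an intensity-dependent index can have several transmission states at one input power [2], and a single nonlinear layer in a linear lattice can do the same [1,3]. Such a structure serves as a memory when it is held by a constant wave (CW) and addressed by pulses.

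Lidorikis and Soukoulis [1] simulated this for both structures. They found Gaussian pulses that set, reset or toggle the state, but none that did so for every phase relative to the CW. They concluded that reproducible switching requires phase-locked beams.

Particular operations have since been obtained without phase locking, or were known by other routes. Broderick [4] used a short pump to switch a nonlinear grating from high to low reflectivity. Incoherent set and reset have been demonstrated in semiconductor devices, where the control light acts through carriers or heat [5,6]. A Kerr cavity can also be switched by modulating the phase of its holding beams [7,8]. To our knowledge, no earlier work shows that a pulse of unknown phase can toggle a pure Kerr structure, or apply an arbitrary map to many states.

In this paper we prove that phase locking is unnecessary for the impurity structure. All $N^N$ maps of $N$ steady states are possible, and we find the minimal time. The mechanism is four-wave mixing with a far-detuned pulse. This gives the layer an effective transmission that is independent of the pulse phase but depends on the stored intensity, so each state can be steered separately.

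We borrow three tools: the description of a linear line by its transmitted signal [9], the Bessel expansion of two-tone self-phase modulation [10], and the realization of averaged controls by rapid alternation [11].

## II. FORMULATION

Let $u$ and $v$ be the forward and backward envelopes, with unit group velocity. We measure time by $s=(t-x)/2$, so an interval $\ell$ in $s$ is the round-trip time of a slab of length $\ell$. The impurity at $x=0$ divides the lattice into two mirrors, $-L_1<x<0$ and $0<x<L_2$, in which

$$u_x=i\delta u+i\kappa v,\qquad v_s-v_x=i\delta v+i\kappa u. \tag{1}$$

Here $\kappa>0$ is the coupling and $\delta$ is the real detuning.

The layer is taken to be many wavelengths thick but short on the scale of the envelopes, so it only shifts phases. The arriving waves $U=u(0^-,s)$ and $w=v(0^+,s)$ leave as $f=u(0^+,s)$ and $z=v(0^-,s)$, where

$$f=Ue^{i(\vartheta+|U|^2+2|w|^2)},\qquad z=we^{i(\vartheta+|w|^2+2|U|^2)}. \tag{2}$$

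The linear phase $\vartheta$ is constant. The Kerr coefficient is scaled to one, and the opposite sign follows by complex conjugation. The boundary conditions are

$$u(-L_1,s)=A+e^{i\phi(s)}P(s),\qquad v(L_2,s)=0,$$

where $A>0$ is the CW bias, $P$ is the pulse and $\phi$ is its unknown phase.

Following Ref. [9], we describe a mirror of length $\ell$ by the signal $y$ that it transmits. The reflected signal is then $K_\ell*y$ and the incident one is $\mathcal I_\ell y=e^{-i\delta\ell}y+M_\ell*y$. The kernels are supported on $0\le\sigma\le\ell$ and are given by

$$K_\ell=i\kappa e^{i\delta(2\sigma-\ell)}k,\qquad M_\ell=e^{i\delta(2\sigma-\ell)}(\partial_\sigma+\partial_\ell)k,\qquad k(\sigma,\ell)=I_0\!\left(2\kappa\sqrt{\sigma(\ell-\sigma)}\right). \tag{3}$$

The function $k$ is smooth, satisfies $k\ge1$, and equals 1 at $\sigma=0$ and $\sigma=\ell$. It also obeys $\partial_\ell(\partial_\sigma+\partial_\ell)k=\kappa^2k$. Substitution then shows that Eq. (1) is solved by

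$$\begin{aligned}
x>0:\quad&u=(\mathcal I_{L_2-x}y)(s),&&v=(K_{L_2-x}*y)(s),\\
x<0:\quad&u=(\mathcal I_{-x}a)(s)+(K_{L_1+x}*r)(s+x),&&v=(K_{-x}*a)(s)+(\mathcal I_{L_1+x}r)(s+x).
\end{aligned} \tag{4}$$

Here $y=u(L_2,s)$ is the output of the device. The signal $a$ is the input after transmission through the left mirror, and $r$ is the part of $z$ that this mirror transmits. Thus

$$f=\mathcal I_{L_2}y,\qquad w=K_{L_2}*y,\qquad z=\mathcal I_{L_1}r,\qquad U=a+K_{L_1}*r.$$

Solving a Volterra equation gives $\mathcal I_{L_i}^{-1}=e^{i\delta L_i}(1+Q_i*)$. The reflection kernel of mirror $i$ is therefore $G_i=e^{i\delta L_i}(K_{L_i}+K_{L_i}*Q_i)$.

Put $p=e^{i\delta L_1+i\phi}P$ and $U=b+p$. If the system is in a steady state, labelled $j$, for $s<0$, then

$$b=b_j+Q_1*p+G_1*(z-z_j),\qquad w=w_j+G_2*(f-f_j). \tag{5}$$

Equations (2) and (5) form a closed system. For bounded $P$ it has a unique global solution, because (2) is locally Lipschitz and preserves moduli.

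All the kernels have bounded variation on bounded intervals. For any such kernel $J$, and $g$ vanishing at negative times, integration by parts gives

$$\sup_{s\le S}|J*g|\le \text{const}\cdot\sup_{s\le S}\left|\int_0^s g\right|. \tag{6}$$

## III. RESPONSE TO A CW BIAS

Let $\rho_i$ and $t_i\ne0$ be the steady reflection and transmission amplitudes of the mirrors. For $P=0$ the steady states satisfy

$$b\left(1-\rho_1\rho_2e^{i[2\vartheta+3(1+|\rho_2|^2)|b|^2]}\right)=t_1A. \tag{7}$$

Hence $|b|$ determines the state, and **different steady states have different, nonzero values of $|b|$**. They also have different values of $y$ and of $r$. If $\rho_1\rho_2\ne0$, their number grows without bound with $A$.

We call a steady state stable if, with $P=0$, fields that start uniformly close to it remain close and converge to it. The following version of the usual high-$Q$ bistability shows that the model has stable memories.

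**Proposition.** *Let $\delta=0$, $\kappa=1$, $L_1=L_2=L$ and $h=\operatorname{sech}^2L$. Take $2\vartheta=\pi-3h$ and $A^2=2h^2/3$. For large $L$ there are two stable steady states.*

*Proof.* Put $3(2-h)|b|^2=hJ$. As $L\to\infty$, the squared modulus of (7) tends to $J[1+(J-3)^2]=4$. Its simple roots $J=2\pm\sqrt2$ persist for large $L$.

With Laplace variable $\zeta$ and $q^2=1+\zeta^2/4$, each mirror has reflection $ig$ and transmission $t$, where

$$g=\frac1{\zeta/2+q\coth qL},\qquad t=\frac{e^{\zeta L/2}gq}{\sinh qL},\qquad 1-g^2-\zeta g=t^2e^{-\zeta L}.$$

Energy balance gives $|g|^2+|t|^2\le1$ for $\operatorname{Re}\zeta\ge0$. With $g_0=g(0)$, a relative perturbation $\beta$ of $b$ obeys the linearized equation

$$\beta=e^{ih(J-3)}\left[g^2\beta+i|b|^2\left(4g_0g+2g^2+2g_0^2g^2+4g_0g^3\right)\operatorname{Re}\beta\right],$$

read as a real $2\times2$ system. Its matrix is $(1-g^2)\,\mathrm{Id}+O(h)$, uniformly for $\operatorname{Re}\zeta\ge0$.

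The matrix can therefore be singular only if $g^2=1+O(h)$. The two relations above then force $\zeta=h\lambda$ with $\lambda$ bounded, and in that range $1-g^2=h(1+\lambda)+o(h)$. The determinant divided by $h^2$ tends to

$$(1+\lambda)^2+(J-3)(3J-3)=(1+\lambda)^2+3,$$

which has no zero with $\operatorname{Re}\lambda\ge0$.

The Paley–Wiener theorem [12] states that an integrable matrix kernel $\mathsf M$ has an integrable resolvent if $\det(1-\hat{\mathsf M}(\zeta))\neq0$ for $\operatorname{Re}\zeta\ge0$. It applies first to each mirror, since $|t|\le1$, and then to the linearized system. A small initial disturbance adds a small decaying term to (5), and the nonlinear remainder is quadratic. A contraction among small bounded functions that tend to zero gives stability. ∎

## IV. PULSE DRIVEN SWITCHING

When a pulse ends, the left mirror still contains rapidly oscillating light on its way out. We therefore measure the error at that moment by

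$$\|v\|=\sup_{x>0}|v(x)|+\sup_{x<0}\left|\int_{-L_1}^xv\right|.$$

**Theorem 1.** *Let $1,\dots,N$ be distinct steady states for one bias, and let $j\mapsto j'$ be any map of this set to itself. Fix $T>\max(L_1,L_2)$, $S>T+L_1$, $\varepsilon>0$ and $\Omega\ge0$.*

*There is one piecewise continuous pulse $P$, vanishing outside $[0,T]$, with the following property. For every $j$ and every real phase function with $|d\phi/ds|\le\Omega$, the solution that starts in state $j$ satisfies:*

*(i) $\|v(\cdot,T)-v_{j'}\|<\varepsilon$.*

*(ii) $|y(s)-y_{j'}|<\varepsilon$ for $T<s\le S$, and at time $S$ both fields are uniformly within $\varepsilon$ of state $j'$.*

*If the target states are stable, $P$ can be chosen so that the solution converges to state $j'$ and the bound on $y$ holds for all $s>T$.*

*Conversely, suppose that $T<\max(L_1,L_2)$ and $j'\ne j$ for some $j$. Then for small enough $\varepsilon$ no pulse satisfies (i) for both $\phi\equiv0$ and $\phi\equiv\pi$.*

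For $N=2$ the four maps are the four switching schemes of Ref. [1]. The admissible $\phi$ include every constant phase and every frequency offset up to $\Omega$.

### A. The averaged layer

Put $p=Re^{i\theta}$ in (2) and average over $\theta$ at fixed $b\ne0$ and $w$. The integral formulas for $J_0$ and $J_1$ give

$$\langle f\rangle=\frac b{|b|}e^{i(\vartheta+|b|^2+2|w|^2)}F(|b|,R),\qquad \langle z\rangle=we^{i(\vartheta+|w|^2+2|b|^2)}H(|b|,R), \tag{8}$$

where

$$F(\varrho,R)=e^{iR^2}\left[\varrho J_0(2\varrho R)+iRJ_1(2\varrho R)\right],\qquad H(\varrho,R)=e^{2iR^2}J_0(4\varrho R).$$

The pulse phase has disappeared. Alternating among several amplitudes $R$ produces convex combinations of (8), and these can be prescribed separately for each state.

**Lemma.** *Let $\mathcal K$ be a compact set of $N$-tuples $\boldsymbol\varrho$ of distinct positive numbers. There is $c>0$ such that, for each $\boldsymbol\varrho\in\mathcal K$, every $(\xi,\lambda)\in\mathbb C^N\times\mathbb C^N$ with $|\lambda|<c$ is interior to the convex hull of the curve*

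$$\Phi_{\boldsymbol\varrho}(R)=\big(F(\varrho_j,R),H(\varrho_j,R)\big)_{j=1}^N,\qquad R\ge0.$$

*If such $\boldsymbol\varrho,\xi,\lambda$ are piecewise continuous on a compact time interval, with one-sided limits obeying the same conditions, then*

$$(\xi,\lambda)(s)=\sum_l\alpha_l(s)\,\Phi_{\boldsymbol\varrho(s)}(R_l)$$

*for finitely many fixed $R_l$ and piecewise continuous weights $\alpha_l\ge0$ of sum one.*

*Proof.* Consider the support function

$$\chi_{\boldsymbol\varrho}(\mu,\nu)=\sup_R\operatorname{Re}\sum_j\left[\mu_jF(\varrho_j,R)+\nu_jH(\varrho_j,R)\right].$$

As $R\to\infty$,

$$F=ie^{iR^2}\sqrt{\frac R{\pi\varrho}}\left[\cos\left(2\varrho R-\tfrac{3\pi}4\right)+O(R^{-1})\right],\qquad H=\frac{e^{2iR^2}}{\sqrt{2\pi\varrho R}}\left[\cos\left(4\varrho R-\tfrac\pi4\right)+O(R^{-1})\right].$$

A nontrivial combination of cosines with distinct positive frequencies has positive mean square. Its modulus therefore exceeds a fixed positive number at arbitrarily large $R$. Shifting such an $R$ by $O(1/R)$ gives $e^{iR^2}$ any desired phase, while changing the cosines by only $O(1/R)$.

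It follows that $\chi_{\boldsymbol\varrho}(\mu,\nu)=\infty$ if $\mu\ne0$, and $\chi_{\boldsymbol\varrho}(0,\nu)>0$ if $\nu\ne0$. The latter function is lower semicontinuous in $(\boldsymbol\varrho,\nu)$, so it has a positive lower bound $c$ on $\mathcal K\times\{|\nu|=1\}$. By the separation theorem, the closed convex hull contains the open set $\{|\lambda|<c\}$. In finite dimensions a convex set has the same interior as its closure, which proves the first claim.

At a given time, enclose $(\xi,\lambda)$ in the interior of a simplex whose vertices are finite convex combinations of points of the curve. Keep the coefficients and amplitudes in these combinations fixed as $s$ varies. The vertices move continuously, so the barycentric coordinates remain positive and continuous at nearby times. A finite cover of each interval of continuity proves the second claim. ∎

### B. Construction of the pulse

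We first plan the signals $r$ and $y$ for each initial state, and then realize all the plans with one pulse. Hats denote planned signals. The parameters $D,\tau,\eta,C,n$ are chosen in that order.

**Step 1: the left mirror.** Let $d>0$ be the smallest gap between the numbers $0,|b_1|,\dots,|b_N|$. Put

$$B=\sup|K_{L_1}|\,\max_{i,j}|r_i-r_j|,\qquad D=2+4BL_1/d.$$

Choose $\tau>0$ so small that $\tau<L_1$, $B\tau\le d/4$, $4|\delta|\tau\le\pi$, and $T'=T-\tau>\max(L_1,L_2)$. With $s_0=T'-L_1$, set $\hat r_j=r_j$ for $s<s_0$ and

$$\hat r_j(s)=r_{j'}+\frac{Db_j}{i\kappa\tau}\,e^{i\delta L_1+2i\delta(s-s_0)}\,\mathbf 1_{[s_0,s_0+\tau]}(s)\qquad(s\ge s_0).$$

Define $\hat z_j=\mathcal I_{L_1}\hat r_j$ and $\hat b_j=t_1A+K_{L_1}*\hat r_j$. By (3),

$$\hat b_j=b_j\Gamma(s)+E_j(s),\qquad \Gamma=1+De^{2i\delta(s-s_0)}m(s).$$

Here $m(s)$ is $\tau^{-1}$ times the integral of $k(\sigma,L_1)$ over $\sigma\in[0,L_1]\cap[s-s_0-\tau,\,s-s_0]$. The remainder $E_j$ comes from the step $r_{j'}-r_j$. There are three time ranges:

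- For $s\le s_0$, we have $\Gamma=1$ and $E_j=0$.
- On $[s_0,s_0+\tau]$, we have $\operatorname{Re}\Gamma\ge1$ and $|E_j|\le B\tau$.
- On $[s_0+\tau,T']$, we have $m\ge1$, so $|\Gamma|\ge D-1$, while $|E_j|\le BL_1$.

In each range $|\Gamma|\ge1$ and $|E_j/\Gamma|\le d/4$. Hence the numbers $0,|\hat b_1|,\dots,|\hat b_N|$ stay at least $d/2$ apart throughout $[0,T']$.

On $[T',T]$, both $\hat b_j$ and $\hat z_j$ are bounded independently of $\tau$, because the spike in $\hat r_j$ has fixed area and lies earlier. For $s>T$ they equal $b_{j'}$ and $z_{j'}$.

The spike is what keeps the states distinguishable. It raises all the $|\hat b_j|$ in proportion, so their order is preserved while the pulse is on. Any reordering, which a toggle requires, happens during $[T',T]$, as the mirror's echo of the spike ends.

Now define, on $[0,T']$,

$$\bar z_j=\hat z_j\,\mathbf 1_{[\eta,T'-\eta]},\qquad \bar b_j=b_j+G_1*(\bar z_j-z_j).$$

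Take $\eta>0$ so small that $\int_0^{T'}|\bar z_j-\hat z_j|\le\tau$ and $|\bar b_j-\hat b_j|\le d/8$. The moduli $|\bar b_j(s)|$ then trace a compact set of distinct positive $N$-tuples. Fix the constant $c$ of the Lemma for this set.

**Step 2: the right mirror.** Set

$$\hat y_j(s)=\begin{cases}y_j,&s<0,\\ y_j+Ce^{2i\delta s},&0\le s<T'-L_2,\\ y_{j'},&s\ge T'-L_2,\end{cases}$$

and put $\hat f_j=\mathcal I_{L_2}\hat y_j$ and $\hat w_j=K_{L_2}*\hat y_j$. For $s>T'$ these equal $f_{j'}$ and $w_{j'}$.

Since $k\ge1$, Eq. (3) shows that on $[0,T']$

$$|\hat w_j(s)|\ge\kappa C\min(s,\;L_2,\;T'-L_2,\;T'-s)-\text{const},$$

with a constant independent of $C$. We can therefore choose $C$ so that the vector $(\bar z_j/\hat w_j)_j$ has length below $c/2$ on $[\eta,T'-\eta]$. On the rest of $[0,T']$ we have $\bar z_j=0$, and we take this vector to be zero.

The Lemma now supplies amplitudes $R_l$ and weights $\alpha_l(s)$ that are **common to all $j$**. For each $j$, the weighted averages (8), evaluated at $(\bar b_j,\hat w_j)$, are exactly $\hat f_j$ and $\bar z_j$. Thus

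$$(\bar b,\bar w,\bar f,\bar z)=(\bar b_j,\hat w_j,\hat f_j,\bar z_j)$$

solves the averaged system exactly on $[0,T']$. We drop the index $j$ from here on.

**Step 3: after the pulse.** Continue this solution beyond $T'$ by (2) and (5) with $p=0$. Put

$$\Lambda(s)=\int_0^s\left(|\bar z-\hat z|+|\bar f-\hat f|\right).$$

Then $\Lambda(T')\le\tau$ and $|\bar b-\hat b|+|\bar w-\hat w|\le c_1\Lambda$.

On $[T',T]$ we have $|\bar z|=|\bar w|$ and $|\bar f|=|\bar b|$, and all four planned signals are bounded. Hence $\Lambda'\le c_2(1+\Lambda)$ there.

On $(T,S]$ the plan is the steady state $j'$, which obeys (2). Hence $\Lambda'\le c_3\Lambda$ there, as long as $\Lambda\le1$.

The constants $c_1,c_2,c_3$ do not depend on $\tau$, $\eta$ or $C$. Gronwall's inequality gives

$$\Lambda(S)=O(\tau),\qquad \sup_{T<s\le S}\left(|\bar z-\hat z|+|\bar f-\hat f|\right)=O(\tau). \tag{9}$$

**Step 4: the actual pulse.** Divide $[0,T']$ into $n$ equal slots. Split each slot into pieces whose relative lengths are the $\alpha_l$ at its left end. On the $l$th piece put

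$$P(s)=R_l\,e^{in^2s},$$

and put $P=0$ outside $[0,T']$.

Write $X=(b,w)$, and let $\mathcal G(X,p)=(z,f)$ be the map (2). During one carrier period, $\phi$ changes by $O(n^{-2})$ and the continuous function $\bar X$ changes by $o(1)$. So on each complete period inside a piece, the mean of $\mathcal G(\bar X,p)$ equals (8) up to $o(1)$. The incomplete periods have total length $O(1/n)$. Summing over the slots gives Riemann sums, and therefore

$$\sup_{s\le S}\left|\int_0^s\left[\mathcal G(\bar X,p)-(\bar z,\bar f)\right]\right|\to0,\qquad \sup_{s\le S}\left|\int_0^sp\right|\to0 \tag{10}$$

as $n\to\infty$, uniformly over all admissible $\phi$.

Subtract the averaged equations from (5) and apply (6) and (10). As long as $|X-\bar X|\le1$,

$$|X-\bar X|(s)\le o(1)+c_4\int_0^s|X-\bar X|.$$

The constant $c_4$ is independent of $n$ and $\phi$, because $|p|\le\max_lR_l$. Hence $X\to\bar X$ uniformly on $[0,S]$. It follows that the running integrals of $z-\bar z$ and $f-\bar f$ tend to zero uniformly, and so do these differences themselves on $(T,S]$.

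Combine this with (9), take $n$ large, and apply $\mathcal I_{L_i}^{-1}$. By (6), the three signals $y-\hat y$, $r-\hat r$ and $a-t_1A$ have running integrals $O(\tau)$ on $[0,S]$. They are themselves $O(\tau)$ on $(T,S]$.

The plan equals state $j'$ on the windows $[T-L_2,S]$ for $y$ and $[T-L_1,S]$ for $r$. Equations (4) and (6) therefore give (i) and (ii) with error $O(\tau)$, and it remains to take $\tau$ small. The statement about stable targets follows by applying stability from time $S$. ∎

The estimate in Step 4 tolerates small additional terms. The pulse may therefore be smoothed, and it also works from initial fields near state $j$. In particular, the same toggle pulse can be reused indefinitely on stable states, with a new random phase each time, provided the system relaxes in between.

### C. The minimal time

Fix $j$ with $j'\ne j$, and suppose first that $T<L_1$. For $x<-T$, the value $v(x,T)$ in (4) involves $r$ only at negative times. It therefore equals $v_j(x)$ plus a term linear in $e^{i\phi}P$.

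Averaging (i) over $\phi\equiv0$ and $\phi\equiv\pi$ removes that term and gives

$$\sup_{x<-T}\left|\int_{-L_1}^x(v_j-v_{j'})\right|<\varepsilon.$$

The left side does not depend on the pulse. It is positive because $v_j(-L_1)-v_{j'}(-L_1)=r_j-r_{j'}\ne0$. So (i) fails for small $\varepsilon$.

Suppose next that $T<L_2$, and put

$$Y(\ell)=\int_0^\ell e^{2i\delta\sigma}\left[y(T-\sigma)-y_{j'}\right]d\sigma.$$

By (3), (4) and integration by parts,

$$v(L_2-\ell,T)-v_{j'}(L_2-\ell)=i\kappa e^{-i\delta\ell}\left[Y(\ell)-\int_0^\ell\partial_\sigma k(\sigma,\ell)\,Y(\sigma)\,d\sigma\right].$$

Condition (i) and Gronwall's inequality give $\sup|Y|\le\text{const}\cdot\varepsilon$, with a constant independent of the pulse. But on $(T,L_2)$ we have $Y'=e^{2i\delta\ell}(y_j-y_{j'})$, a fixed nonzero function. This is impossible for small $\varepsilon$, and the proof of Theorem 1 is complete. ∎

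The lower bound concerns switching to arbitrary accuracy. Merely entering a basin of attraction may be faster.

## V. LATTICE WITH DISTRIBUTED NONLINEARITY

The other structure of Ref. [1] is nonlinear throughout. Its Kerr coupled-mode model on $0<x<L$ is

$$u_x=i(\delta+|u|^2+2|v|^2)u+i\kappa v,\qquad v_s-v_x=i(\delta+|v|^2+2|u|^2)v+i\kappa u, \tag{11}$$

with $u(0,s)=A+e^{i\phi}P$ and $v(L,s)=0$.

The nonlinear terms only rotate phases, so $|u|$ and $|v|$ obey linear inequalities along characteristics. Picard iteration thus gives unique global bounded solutions, depending continuously on the data. This holds whether one evolves forward in $s$ or backward in $x$.

Here our results are weaker. Part (a) below applies the sideways method of Li and Rao [13]. Part (b) links the pump mechanism of Ref. [4] to the phase switching of Ref. [7].

**Theorem 2.** *(a) Any steady state of (11) can be taken exactly to any other with the same bias by a phase-locked pulse lasting one round trip.*

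*(b) Let $\theta(s)$ be a step function with finitely many steps, zero for $s\le0$. Suppose that the modulated bias $Ae^{-i\theta(s)}$ takes each state $j$ of a finite set to a stable state $j'$, up to the final constant phase. Then one train of short pulses, added to the unmodulated bias, performs the same map for every $\phi(s)$.*

*Proof.* (a) At $x=L$ prescribe $v=0$, with $u$ equal to the first state's output for $s<0$ and the second state's for $s>0$. Solve toward $x=0$. The solution at $(x,s)$ depends only on the data in $[s-(L-x),s]$. It is therefore the first state for $s<0$ and the second for $s>L$. The required pulse is $P=u(0,s)-A$, which vanishes outside $[0,L]$.

(b) Modulo $2\pi$, each step of $\theta$ has a size $\alpha\in(0,2\pi]$. Replace it by a rectangular pulse of amplitude $R$ and duration $\alpha/(2R^2)$.

During this pulse, $\big||u|-R\big|\le A+\kappa L\sup|v|$, and $\sup|v|$ grows at a rate at most $\kappa\sup|u|$. Hence $v$ stays bounded and $|u|=R+O(1)$. Along a backward characteristic, the nonlinear phase accumulated is $\alpha+O(1/R)$, and the source $i\kappa u$ contributes $O(1/R)$.

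Since $v$ is continuous and vanishes at $x=L$, the pulse replaces $v$ by $e^{i\alpha}v+o(1)$ as $R\to\infty$, uniformly in $x$ and $\phi$. By the phase symmetry of (11), this is equivalent to multiplying the subsequent bias by $e^{-i\alpha}$. Continuous dependence between the pulses, followed by stability of the targets, completes the proof. ∎

## VI. CONCLUSIONS

For a Kerr impurity in a periodic lattice, reproducible switching does not require phase-locked beams. One pulse from an independent source can apply any map to the steady states. The shortest time for doing so with arbitrary accuracy is the round trip of the longer mirror, which is half the round trip of the device when the impurity is central. The phase sensitivity seen with Gaussian pulses in Ref. [1] is thus not a general obstruction in Kerr media.

These results are proved for coupled-mode equations, not for the high-contrast stacks simulated in Ref. [1]. The pulses are shaped, far detuned and possibly very intense, and we have not bounded their energy. For distributed nonlinearity, phase-independent switching is proved only where phase modulation of the bias already switches the structure. Whether every map is possible there remains open.
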